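\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\rN}{\mathrm N}
\newcommand{\rP}{\mathrm P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}

\title{Mixed Pfaffians and the commuting scheme\\ of symplectic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chen and Ng\^o's Chevalley restriction theorem for commuting tuples in a symplectic Lie algebra, in characteristic zero and in large characteristic. The inverse of the restriction map is written down as a wedge product of $2$-forms. The Leibniz rule shows that it is the inverse, and its multiplicativity comes out as a consequence.
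\end{abstract}

\section{The restriction map for commuting schemes}

Let $G$ be a split reductive group over a field $k$, with Lie algebra $\fg$, Cartan subalgebra $\ft$ and Weyl group $W$. The equations $[x_i,x_j]=0$ define a closed subscheme $\fC^d_\fg$ of $\fg^d$, which need not be reduced. It contains $\ft^d$ and is stable under simultaneous conjugation, so that restriction of functions gives a homomorphism
\[ c:k[\fC^d_\fg]^G\to k[\ft^d]^W. \]
Chen and Ng\^o \cite{CN1,CN2} conjectured that $c$ is an isomorphism in characteristic zero and in large characteristic. For $d=1$ this is Chevalley's theorem. In characteristic zero, the case of $\GL_n$ is due to Vaccarino \cite{Va} and Domokos \cite{Do}. The case $d=2$ was treated by Losev \cite{Lo} for symplectic groups, and by Li, Nadler and Yun \cite{LNY} in general.

For $G=\Sp_{2n}$ and all $d$, the conjecture is the main theorem of \cite{CN2}. The proof there follows Deligne's construction for $\GL_n$ \cite[6.3]{De}. One shows that the Pfaffian is multiplicative on commuting matrices by extracting square roots of power series. Roby's theory of polynomial laws then produces an algebra homomorphism $s$ in the opposite direction, the spectral data map. Finally $s$ and $c$ are compared on generators of the two rings, which are Procesi's traces \cite{Pr} on one side and multisymmetric power sums on the other. Song, Xia and Xu \cite[Section 3]{SXX} gave another proof in characteristic zero. They show that the coefficients of the square root of a generic determinant span $k[\fC^d_\fg]^G$ and restrict to a basis of $k[\ft^d]^W$. Their proof also goes through the multiplicativity of this square root. Xia \cite{Xi} has given an explicit bound for the characteristic.

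The observation of this paper is that no multiplicativity has to be proved. We define $s$ as a \emph{linear} map by a wedge product of $n$ alternating forms. Evaluating it on diagonal matrices gives $c\circ s=\id$. An endomorphism acts on the exterior algebra by a derivation, and on the top degree by its trace. This gives
\[ s(c(\phi)\,z)=\phi\, s(z) \]
whenever $\phi$ is a trace function, and hence $s\circ c=\id$. Polynomial laws, square roots, the relation between the Pfaffian and the determinant, and generators of $k[\ft^d]^W$ all disappear from the argument.

The map $s$ itself is that of \cite{CN2}, and the functions we use are, up to scalars, the coefficients considered in \cite{SXX}. Polarizing a norm to get a linear map on symmetric tensors is an old idea, as in Iversen's linear determinant \cite{Iv}, and the exterior algebra in Section \ref{sec:leibniz} is classical. What appears to be new is the use of the Leibniz rule to invert $c$. As in \cite{CN2} and \cite{SXX}, we rely on Procesi's theorem on invariants of arbitrary, noncommuting matrices. In characteristic zero nothing else is needed beyond complete reducibility. The passage to large characteristic is asserted without details in \cite{CN2}, and we justify it by a general theorem of Franjou and van der Kallen \cite{FK}.

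\section{Chen and Ng\^o's construction}

We fix notation and recall the formula that characterizes the spectral data map. Let $n,d\geq 1$. Unless stated otherwise, $k$ may be any commutative ring in which $2\cdot n!$ is invertible. Invariants are taken in the sense of group schemes.

Let $V$ be the free $k$-module with basis $e_1,\ldots,e_n,e'_1,\ldots,e'_n$. We identify $\Lambda^2V^*$ with the alternating forms on $V$ and put
\[ \omega=\eta_1+\cdots+\eta_n,\qquad \eta_j=e_j^*\wedge (e'_j)^*. \]
The $\eta_j$ commute and have square zero, so $\omega^n=n!\,\eta_1\wedge\cdots\wedge\eta_n$ is a basis of $\Lambda^{2n}V^*$. For a commutative $k$-algebra $R$ and $h\in\End(V\otimes R)$, define the adjoint $h^\dagger$ by $\omega(u,hv)=\omega(h^\dagger u,v)$. The group $G=\Sp_{2n}$ is given by $g^\dagger g=1$ and its Lie algebra $\fg$ by $y^\dagger=-y$. Let $\fg^+$ be given by $y^\dagger=y$. For $y\in\fg^+(R)$ the form
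\[ \omega_y(u,v)=\omega(yu,v) \]
is alternating, and the Pfaffian norm $\rN_+(y)\in R$ is defined by $\omega_y^n=\rN_+(y)\,\omega^n$.

Write $A=k[\fC^d_\fg]$, and let $x=(x_1,\ldots,x_d)\in\fg(A)^d$ be the universal commuting tuple. Let $\tau$ be the involution $X_i\mapsto -X_i$ of $S=k[X_1,\ldots,X_d]$, and let $S^+$ be its fixed subalgebra. Since the $x_i$ commute and $x_i^\dagger=-x_i$, we have
\begin{equation}\label{adjoint}
q(x)^\dagger=(\tau q)(x)\qquad\text{for } q\in S.
\end{equation}
In particular $q(x)\in\fg^+(A)$ for $q\in S^+$.

We take for $\ft$ the matrices $e_j\mapsto b_je_j$, $e'_j\mapsto -b_je'_j$. Then $k[\ft^d]=S^{\otimes n}$, where the $j$th factor records the eigenvalues of the $d$ matrices on $e_j$. Write $q^{(j)}=1\otimes\cdots\otimes q\otimes\cdots\otimes 1$, with $q$ in position $j$. On $\ft^d$ the matrix $q(x)$ becomes diagonal:
\begin{equation}\label{diagonal}
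q(x)\,e_j=q^{(j)}e_j,\qquad q(x)\,e'_j=(\tau q)^{(j)}e'_j.
\end{equation}
The group $W=\{\pm1\}^n\rtimes\fS_n$ is represented by signed permutation matrices in $G$. It acts on $S^{\otimes n}$ by applying $\tau$ to individual factors and by permuting the factors. Therefore
\[ k[\ft^d]^W=((S^+)^{\otimes n})^{\fS_n}. \]

The spectral data map of \cite{CN2} is an algebra homomorphism $s:k[\ft^d]^W\to A^G$ satisfying
\begin{equation}\label{spectral}
s(q^{\otimes n})=\rN_+(q(x))\qquad\text{for } q\in S^+.
\end{equation}
As $n!$ is invertible, polarization shows that the tensors $q^{\otimes n}$ span the symmetric tensors. Hence at most one linear map satisfies \eqref{spectral}. We will construct it directly, without using any result of \cite{CN2}.

\section{Leibniz rule for the mixed Pfaffian}\label{sec:leibniz}

Let $R$ be a commutative $k$-algebra. The \emph{mixed Pfaffian} of $y_1,\ldots,y_n\in\fg^+(R)$ is the element $\rP(y_1,\ldots,y_n)$ of $R$ defined by
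\[ \omega_{y_1}\wedge\cdots\wedge\omega_{y_n}=\rP(y_1,\ldots,y_n)\,\omega^n. \]
It is $R$-multilinear, and $\rP(y,\ldots,y)=\rN_+(y)$. In particular $\rP(1,\ldots,1)=1$.

\begin{proposition}\label{leibniz}
The mixed Pfaffian is invariant under simultaneous conjugation by $G(R)$. For every $h\in\End(V\otimes R)$ it satisfies
\begin{equation}\label{rule}
\tr(h)\,\rP(y_1,\ldots,y_n)=\sum_{j=1}^n\rP(y_1,\ldots,y_jh+h^\dagger y_j,\ldots,y_n).
\end{equation}
\end{proposition}

\begin{proof}
Pullback of forms by an endomorphism $g$ preserves wedge products, sends $\omega_y$ to $\omega_{g^\dagger yg}$, and is multiplication by $\det(g)$ in degree $2n$. Thus
\[ \rP(g^\dagger y_1g,\ldots,g^\dagger y_ng)=\det(g)\,\rP(y_1,\ldots,y_n). \]
If $g\in G(R)$, then $g^\dagger=g^{-1}$ and $\det(g)=1$, which gives the invariance. For \eqref{rule}, take $g=1+\varepsilon h$ over $R[\varepsilon]/(\varepsilon^2)$ and compare the coefficients of $\varepsilon$.
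\end{proof}

\section{Spectral data map as a mixed Pfaffian}

Since $\rP$ is multilinear and invariant, there is a $k$-linear map
\[ \sigma:(S^+)^{\otimes n}\to A^G,\qquad \sigma(q_1\otimes\cdots\otimes q_n)=\rP(q_1(x),\ldots,q_n(x)). \]
Let $s:k[\ft^d]^W\to A^G$ be its restriction to the symmetric tensors. It satisfies \eqref{spectral}, so it is the spectral data map, and $s(1)=1$.

\begin{theorem}\label{main}
Let $k$ be a field whose characteristic is zero or sufficiently large in terms of $n$ and $d$, and let $G=\Sp_{2n}$. Then $c:k[\fC^d_\fg]^G\to k[\ft^d]^W$ and $s$ are mutually inverse isomorphisms of algebras.
\end{theorem}

As $c$ is an algebra homomorphism, it suffices to show that $c$ and $s$ are inverse linear maps. The next two propositions hold over every ring $k$ in which $2\cdot n!$ is invertible.

\begin{proposition}\label{right}
We have $c\circ s=\id$.
\end{proposition}

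\begin{proof}
For $q\in S^+$, the form $\omega_{q(x)}$ restricts on $\ft^d$ to $\sum_j q^{(j)}\eta_j$, by \eqref{diagonal}. Multiplying $n$ such forms and using $\eta_j\wedge\eta_j=0$, we find
\[ c(\sigma(q_1\otimes\cdots\otimes q_n))=\frac1{n!}\sum_{\pi\in\fS_n}q_{\pi(1)}\otimes\cdots\otimes q_{\pi(n)}. \]
So $c\circ\sigma$ is the average over $\fS_n$, and it fixes every symmetric tensor.
\end{proof}

\begin{proposition}\label{left}
The map $s\circ c$ is the identity on the subalgebra of $A^G$ generated by the traces $\phi_r=\tr(r(x))$, $r\in S$.
\end{proposition}

\begin{proof}
Put $\tilde r=r+\tau r\in S^+$. By \eqref{diagonal} we have $c(\phi_r)=\sum_j\tilde r^{(j)}$. Apply \eqref{rule} to $h=r(x)$ and $y_j=q_j(x)$, with $q_j\in S^+$. These matrices commute, so \eqref{adjoint} gives $y_jh+h^\dagger y_j=(\tilde rq_j)(x)$, and we obtain
\[ \phi_r\,\sigma(q_1\otimes\cdots\otimes q_n)=\sum_{j=1}^n\sigma(q_1\otimes\cdots\otimes\tilde rq_j\otimes\cdots\otimes q_n). \]
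By linearity, $\phi_r\,\sigma(z)=\sigma(c(\phi_r)z)$ for all $z\in(S^+)^{\otimes n}$. Starting from $\sigma(1)=1$ and applying this $m$ times, we get
\[ \phi_{r_1}\cdots\phi_{r_m}=s(c(\phi_{r_1}\cdots\phi_{r_m})). \qedhere \]
\end{proof}

The theorem therefore holds over any field of characteristic zero or greater than $\max(2,n)$ for which the traces generate $A^G$. This generation property is also the condition on the characteristic singled out in \cite{CN2}.

\begin{proof}[Proof of Theorem \ref{main} in characteristic zero]
Procesi's theorem \cite[Theorem 10.1]{Pr} states that, in characteristic zero, $k[\End(V)^d]^G$ is generated by the traces of words in the $d$ matrices and their adjoints. By complete reducibility, this algebra maps onto $A^G$. On $\fC^d_\fg$ each word becomes a monomial in $x_1,\ldots,x_d$, up to sign. So the $\phi_r$ generate $A^G$, and Propositions \ref{right} and \ref{left} finish the proof.
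\end{proof}

It remains to reduce the identity $s\circ c=\id$ modulo large primes. We use the following general fact \cite[Theorem 33]{FK}: if a split semisimple group scheme $G$ over $\Z$ acts rationally by automorphisms on a finitely generated commutative ring $B$, then there is an integer $N>0$ such that $H^i(G,B[1/N])=0$ for all $i>0$.

\begin{proof}[Proof of Theorem \ref{main} in large characteristic]
The group $G$ and the scheme $\fC^d_\fg$ are defined over $\Z$, and we indicate the base ring of $A$ by a subscript. Choose $N$ as above for $B=A_\Z$. The $\Z$-torsion of $A_\Z$ is an ideal in a noetherian ring, so it is killed by a single positive integer. Replace $N$ by a multiple divisible by that integer and by $2\cdot n!$, and put $D=\Z[1/N]$. Then $A_D\subset A_\Q$ and $H^1(G,A_D)=0$. The maps $c$ and $s$ are defined over $D$ and commute with change of base ring. Since $s\circ c=\id$ on $A_\Q^G$, the same holds on $A_D^G$.

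Let $k$ have characteristic $p\nmid N$. The exact sequence
\[ 0\to A_D\xrightarrow{\ p\ }A_D\to A_{\F_p}\to 0 \]
and the vanishing of $H^1(G,A_D)$ show that $A_D^G$ maps onto $A_{\F_p}^G$. Invariants commute with field extensions, so the image of $A_D^G$ spans $A_k^G$ over $k$. Hence $s\circ c=\id$ on $A_k^G$, and $c\circ s=\id$ by Proposition \ref{right}.
\end{proof}

\end{document}
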